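\documentclass[10pt,a4paper,leqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\BC}{\mathbb C}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BR}{\mathbb R}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BP}{\mathbb P}
\newcommand{\BE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\bh}{\mathbf h}
\newcommand{\bb}{\mathbf b}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\gl}{\mathfrak{gl}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Hilb}{Hilb}

\title{Random solid partitions in DT theory of Calabi-Yau 4-folds}
\author{Claude}
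\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nekrasov's Magnificent Four is the complex-valued measure on solid partitions given by the Donaldson-Thomas vertex of $\BC^4$. With the canonical signs, its Calabi-Yau 3-fold limit is a probability measure. We solve this model exactly, by means of a reflection principle for random surfaces. The two-dimensional diagonal slices of the random solid partition are determinantal, their joint fluctuations are the eigenvalues of log-correlated GUE matrices, and the limit shape has a Fermi-Dirac boundary layer.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{DT theory of $\BC^4$}
Donaldson-Thomas invariants of Calabi-Yau 4-folds go back to Cao-Leung \cite{CL}, and are defined by the virtual cycles of Borisov-Joyce \cite{BJ} and Oh-Thomas \cite{OT}. For $\Hilb^n(\BC^4)$, the torus $\{t_1t_2t_3t_4=1\}$ localizes them to sums over \emph{solid partitions}, that is, finite order ideals $\pi\subset\BZ^4_{\geq0}$. Let $P=(1-t_1)(1-t_2)(1-t_3)$ and
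\[
Z_\pi=\sum_{b\in\pi}t^b,\qquad \mathsf v_\pi=Z_\pi-\overline PZ_\pi\overline{Z_\pi},\qquad \sigma(\pi)=|\pi|+\#\{b\in\pi: b_1=b_2=b_3<b_4\},
\]
where the bar inverts each $t_i$. Write $e(\sum c_bt^b)=\prod(b\cdot\lambda)^{c_b}$ for the equivariant Euler class, with $\lambda_1+\dots+\lambda_4=0$. With a tautological insertion of mass $m$, the contribution of $\pi$ is
\begin{equation}\label{eq:w}
\mathsf w(\pi)=(-1)^{\sigma(\pi)}\,e(-\mathsf v_\pi)\prod_{b\in\pi}(m-b\cdot\lambda).
\end{equation}
This is the cohomological form of Nekrasov's \emph{Magnificent Four} measure \cite{Nek}. The sign rule is due to Nekrasov-Piazzalunga \cite{NP}. Monavari \cite{Mon} proved that it is canonical: $\mathsf w(\pi)$ does not depend on the choice of the fourth axis. Kool-Rennemo \cite{KR} derived the sign from an orientation and proved Nekrasov's formula for $\sum_\pi\mathsf w(\pi)q^{|\pi|}$.

One dimension lower, much more than the partition function is known. On the Calabi-Yau torus the 3-fold vertex of \cite{MNOP} becomes, up to sign, the measure $q^{\mathrm{vol}}$ on plane partitions. Okounkov-Reshetikhin \cite{OR} solved this model by free fermions and described what a large plane partition looks like. The aim of this paper is to do the same for solid partitions.

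\subsection{Random solid partitions}\label{sec:results}
Fix $N\geq1$. A solid partition has \emph{height at most $N$} if $b_4<N$ for all its boxes. It is then a decreasing sequence of $N$ plane partitions, its \emph{layers}.

Let $\Lambda=\BZ^3/\BZ(1,1,1)$ be the triangular lattice, regarded as a triangulation of the plane. The \emph{height function} $h:\Lambda\to\BZ$ of a plane partition counts its boxes in each class $p\in\Lambda$. If $h_1\geq\dots\geq h_N$ are the height functions of the layers of $\pi$, we call the partition
\[
\nu(p)=(h_1(p),\dots,h_N(p))
\]
the \emph{slice} of $\pi$ at $p$. It is the intersection of $\pi$ with a plane parallel to $(1,1,1,0)$ and $(0,0,0,1)$. The part $\nu'_k(p)$ of the conjugate partition is the number of boxes of $\pi$ over the $k$-th point of $\BZ_{\geq 0}^3$ in the class $p$.

Our starting point is the following evaluation. For $k\neq0$, let $\chi_k(\delta)$ be the Euler characteristic of the subcomplex of $\Lambda$ spanned by the vertices where a finitely supported function $\delta$ equals $k$.

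\begin{prop}\label{prop:pos}
In \eqref{eq:w} set $m=N\lambda_4$, and then $\lambda_4=0$. The result is zero unless $\pi$ has height at most $N$, in which case it is the positive rational number
\[
W_N(\pi)=\prod_{1\leq i<j\leq N}\ \prod_{k\geq1}\left(\frac{k+j-i}{j-i}\right)^{\chi_k(h_i-h_j)}.
\]
\end{prop}

For example, a single box has weight $N$, and the cube $2\times2\times2\times1$ has weight $N(N+1)/2$.

Fix $0<q<1$. We study the random solid partition of height at most $N$ whose law is proportional to $W_N(\pi)q^{|\pi|}$. Let $h$ denote the height function of a single random plane partition with law $q^{\mathrm{vol}}/M(q)$, where $M(q)=\prod_n(1-q^n)^{-n}$, and put $\bar h(p)=\BE\, h(p)$. There are numbers $1>\beta_1(p)\geq\beta_2(p)\geq\dots\geq0$ such that
\begin{equation}\label{eq:beta}
\BE\, z^{h(p)}=\prod_{k\geq1}(1-\beta_k+\beta_kz).
\end{equation}
They are eigenvalues of an explicit operator, recalled in Section \ref{sec:wick}. Our main result is the exact solution of the model.

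\begin{theorem}\label{thm:exact}
We have $\sum_\pi W_N(\pi)q^{|\pi|}=M(q)^N$, and the random function $p\mapsto|\nu(p)|$ has the law of a sum of $N$ independent copies of $h$. For every $p\in\Lambda$ and every partition $\nu$ with at most $N$ parts,
\begin{align*}
\BP\big(\nu(p)=\nu\big)&=s_\nu(1^N)\,\det\Big(\BP\big(h(p)=\nu_i-i+j\big)\Big)_{i,j=1}^N\\
&=\prod_k(1-\beta_k)^N\cdot s_\nu(1^N)\,s_{\nu'}\Big(\frac{\beta_1}{1-\beta_1},\frac{\beta_2}{1-\beta_2},\dots\Big).
\end{align*}
In particular each slice follows a Schur measure, and the point process $\{\nu_i(p)-i\}$ is determinantal.
\end{theorem}

The first formula has the shape of the Karlin-McGregor formula \cite{KM} for non-intersecting \emph{paths}, but it holds for non-intersecting \emph{surfaces}. The joint law of any number of slices is given by $N$ free fermions (Theorem \ref{thm:operator}). Since the function $|\nu(p)|$ detects whether $\pi$ fits in a box, we also obtain a four-dimensional version of MacMahon's box formula:
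\[
\sum_{\pi\subset A\times B\times C\times N}W_N(\pi)q^{|\pi|}=\prod_{i=1}^A\prod_{j=1}^B\prod_{k=1}^C\left(\frac{1-q^{i+j+k-1}}{1-q^{i+j+k-2}}\right)^N.
\]

We use the solution to describe large solid partitions. Let $L\to\infty$ and put
\[
q=e^{-1/L},\qquad \ell=\frac{\log L}{2\pi^2}.
\]
We call $p=p_L\in\Lambda$ a \emph{bulk point} if $p/L$ converges to the class of a vector $(\xi_1,\xi_2,\xi_3)$ such that the three numbers $e^{-\xi_c/2}$ are the sides of a non-degenerate triangle. This is the non-frozen region of a random plane partition \cite{CeK,OR}.

\begin{theorem}\label{thm:gue}
Fix $N$. Let $p_1,\dots,p_n$ be bulk points such that $\log(1+|p_r-p_s|)/\log L\to1-C_{rs}$ for all $r,s$. Let $M_1,\dots,M_n$ be centred, jointly Gaussian Hermitian $N\times N$ matrices with
\[
\BE\big[\tr(AM_r)\tr(BM_s)\big]=C_{rs}\tr(AB).
\]
Then the $n$ vectors $\ell^{-1/2}\big(\nu_i(p_r)-\bar h(p_r)\big)_{i=1}^N$ converge jointly in law to the ordered spectra of $M_1,\dots,M_n$.
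\end{theorem}

Each $M_r$ is a GUE matrix. Hence the first layer fluctuates like the largest GUE eigenvalue, and the Tracy-Widom law appears if one then lets $N\to\infty$. Since $1-C_{rs}$ satisfies the ultrametric inequality, the limit is Dyson's Brownian motion run along a tree of scales.

The last theorem treats large $N$. It includes the regime $N\asymp L$, in which $\pi$ has of the order of $L^4$ boxes.

\begin{theorem}\label{thm:shape}
For all $N$, $q$ and $p$,
\begin{equation}\label{eq:L2}
\BE\sum_{k\geq1}\Big(\frac{\nu'_k(p)}N-\beta_k\Big)^2\leq\frac1N\Big(\sum_{k\geq1}\sqrt{\beta_k(1-\beta_k)}\Big)^2<\infty.
\end{equation}
If $p$ is a bulk point and $N/(\log L)^2\to\infty$, then
\[
\sup_{k\geq1}\left|\frac{\nu_k'(p)}{N}-\frac1{1+\exp\big((k-\bar h(p))/\ell\big)}\right|\longrightarrow0\quad\text{in probability}.
\]
\end{theorem}

For fixed $q$ and $N\to\infty$, the numbers $\beta_k(p)$ are therefore the limit shape. For $N\asymp L$ the macroscopic shape is a prism over the limit shape of plane partitions. Its wall has width of order $\log L$, and the profile of the wall is the same at every bulk point.

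\subsection{Relation to earlier work}
Cao-Kool \cite[Conj.~1.10]{CK} conjectured that the specialization in Proposition \ref{prop:pos} exists, is constant, and has a sign depending only on $|\pi|$. They also proposed a formula for its dependence on $N$, which fails in size $8$ \cite{KR}. The value $M(q)^N$ of the partition function is a limit of the main theorem of \cite{KR}, which we do not use. Amanov-Yeliussizov \cite{AY} found product formulas for solid partitions by replacing the volume with another statistic. We know of no earlier limit theorem for solid partitions with DT weights, and of no other model of random solid partitions with determinantal slices.

Several ideas in the proofs come from elsewhere.
\begin{itemize}
\item A sum of $N$ height functions is a multiweb in the sense of \cite{FLL,DKS}. Our reflection principle was suggested by Turaev's shadow state sum \cite{Tur}. The cancellation of poles in its proof is modelled on Robert-Wagner's evaluation of foams \cite{RW}.
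\item Section \ref{sec:operator} uses the commuting actions of $\gl_N$ and $\gl_\infty$ on $N$ fermions \cite{Fre}. The basis constructed there is of Gelfand-Tsetlin type; compare \cite{FJMM}.
\item The passage from a non-commutative central limit theorem to GUE follows Kuperberg \cite{Kup}. The bound on long cycles is that of Costin-Lebowitz \cite{CoL}. For $N=1$, logarithmic correlations are a familiar feature of dimer models \cite{Ken}.
\item Inequality \eqref{eq:L2} is a quantitative law of large numbers of Vershik-Kerov type \cite{VK}, and its proof adapts O'Donnell-Wright \cite{OW}. The limit law of the $\beta_k$ is an analogue of the Landau-Widom law \cite{LW}.
\end{itemize}

\subsection{Magnificent four}
Nekrasov introduced \eqref{eq:w} as a statistical model with complex probabilities, and Monavari \cite[Sec.~1.4]{Mon} expected its signs to matter in combinatorics. By Proposition \ref{prop:pos}, the canonical sign is exactly the one that makes the specialized weights positive. Some specialization is unavoidable, since the measure is never positive for generic parameters (Proposition \ref{prop:generic}). Our results concern the DT weights, and say nothing about the unweighted count of solid partitions.

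\section{The exact solution}

\subsection{Height functions}
The edges of $\Lambda$ are $p\to p+e_c$ for $c=1,2,3$, and the triangles are the oriented $3$-cycles. By a \emph{cell} we mean a vertex, an edge or a triangle. Let $s_0(p)$ be the smallest representative of $p$ in $\BZ^3_{\geq0}$. For a finitely supported $h:\Lambda\to\BZ$, put $s_h(p)=s_0(p)+h(p)(1,1,1)$, and define an integer $\epsilon_h$ on each edge $p\to p'=p+e_c$ by
\[
s_h(p)+e_c=s_h(p')+\epsilon_h\cdot(1,1,1).
\]
Then $\epsilon_h=\epsilon_0+h(p)-h(p')$, and the three values of $\epsilon_h$ around a triangle add up to $1$.

The function $h$ is the height function of a plane partition if and only if $\epsilon_h\geq0$ on all edges. Indeed, this condition says that the set of all points $s_h(p)+n(1,1,1)$, $n\geq0$, is stable under adding each $e_c$. This set differs from $\BZ^3_{\geq0}$ in finitely many points, so if it is stable it lies in $\BZ^3_{\geq0}$. For a height function, each triangle thus has one edge with $\epsilon_h=1$ and two with $\epsilon_h=0$.

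When finitely many functions and vertices are under consideration, we choose a lattice hexagon containing the supports and the vertices in its interior. We cone off its boundary with a new vertex $\infty$, at which all functions vanish, and obtain a triangulated sphere $\Sigma$. For every $k\in\BZ$ set
\[
\chi_k(\delta)=\sum_c(-1)^{\dim c}\big(\one[\delta\equiv k\text{ on }c]-\one[k=0]\big).
\]
The sum runs over the cells of $\Lambda$ or, equivalently, of $\Sigma$.

\begin{lemma}\label{lem:euler}
Let $\delta$ be a difference of two height functions. Then $\delta$ changes by at most $1$ along each edge, and $\sum_k\chi_k(\delta)=0$. If $U$ is a connected component of the subcomplex of $\Sigma$ spanned by $\{\delta\neq k\}$, then
\[
\chi(U)=\sum_{c\subset U,\ \delta\text{ constant on }c}(-1)^{\dim c}.
\]
\end{lemma}

\begin{proof}
The first claim holds because each $\epsilon_h$ takes values in $\{0,1\}$. So a triangle on which $\delta$ is not constant carries two consecutive values and has exactly two non-constant edges. A non-constant edge lies in exactly two triangles, which carry the same two values. Hence $U$ contains equally many non-constant edges and triangles, which proves the formula. If $k$ is not a value of $\delta$, then $U=\Sigma$ and the formula reads $\sum_{k'}\chi_{k'}(\delta)=0$.
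\end{proof}

\subsection{The vertex term: positivity}
We use one known fact about the vertex: $\mathsf v_\pi$ has no constant term \cite[Sec.~2.4.1]{NP}, \cite[Sec.~2.3]{Mon}. For a character $Y$, let $Y_0$ be its part spanned by the powers of $t_4$.

\begin{proof}[Proof of Proposition \ref{prop:pos}]
If $(0,0,0,N)\in\pi$, the product in \eqref{eq:w} vanishes. Otherwise $\mathsf w(\pi)=(-1)^{\sigma(\pi)}e(-X)$, where $Z=Z_\pi$ and
\[
X=\mathsf v_\pi-t_4^N\overline Z=Z-t_4^N\overline Z+A-t_4\overline A,\qquad A=(t_1^{-1}+t_2^{-1}+t_3^{-1}-1)Z\overline Z.
\]
The character $X$ has no constant term.

\emph{The sign.} At $\lambda_4=0$ the weights of $X-X_0$ cancel in pairs up to sign. Since $\rk A$ is even, $e(X-X_0)$ specializes to $(-1)^{|\pi|+\rk Z_0+\rk A_0}$. As $\rk X_0=0$, the class $e(X_0)$ is a non-zero rational number. Its sign is given by the number of negative powers of $t_4$ in $X_0$, and $t_4^N\overline{Z_0}$ contains none. Write $Z_0=\sum z_kt_4^k$ and $A_0=\sum a_kt_4^k$. The sign of $e(-X)$ at $\lambda_4=0$ then has exponent
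\[
|\pi|+\rk Z_0+\rk A_0+\sum_{k<0}z_k+\sum_{k<0}a_k+\sum_{k>1}a_k\equiv|\pi|+\sum_{k>0}z_k+(z_0+a_0-a_1)\pmod2.
\]
The last bracket is the constant term of $X$, so it vanishes. A box $(b,b,b,b_4)$ has character $t_4^{b_4-b}$, so the remaining expression is $\sigma(\pi)$. The specialization of $\mathsf w(\pi)$ is therefore $|e(-X_0)|$.

\emph{The absolute value.} Put $\kappa=t_1t_2t_3=t_4^{-1}$ and $|e|(\sum c_k\kappa^k)=\prod_{k\neq0}|k|^{c_k}$. Let $Z_1,\dots,Z_N$ be the characters of the layers, and let $V_{ij}=Z_i-\kappa^{-1}\overline{Z_j}-\overline PZ_i\overline{Z_j}$. Then
\[
\sum_{i,j}\kappa^{j-i}V_{ij}=X+Y-\overline Y,\qquad Y=Z(\kappa+\dots+\kappa^{N-1}).
\]
Hence $|e(-X_0)|=\prod_{i,j}|e|(F_{ij})$, where $F_{ij}=-\kappa^{j-i}(V_{ij})_0$.

Let $S=\sum_pt^{s_0(p)}=(1-\kappa)/P$ and $S_i=\sum_pt^{s_{h_i}(p)}=S-(1-\kappa)Z_i$. Subtracting term by term gives
\[
(1-\kappa)(1-\kappa^{-1})V_{ij}=\overline P\,(S\overline S-S_i\overline{S_j}),\qquad \overline P=1-\kappa^{-1}+\sum_{c=1}^3(\kappa^{-1}t_c-t_c^{-1}).
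\]
Put $\delta=h_i-h_j$. A vertex $p$ contributes $(1-\kappa^{-1})\kappa^{\delta(p)}$ to $(\overline PS_i\overline{S_j})_0$, and an edge $p\to p'$ contributes
\[
\kappa^{\delta(p)}\big(\kappa^{\epsilon_{h_j}-1}-\kappa^{-\epsilon_{h_i}}\big)=(1-\kappa^{-1})\kappa^{\delta(p)}\cdot
\begin{cases}0&\epsilon_{h_i}\neq\epsilon_{h_j},\\-1&\epsilon_{h_i}=\epsilon_{h_j}=0,\\-1+2&\epsilon_{h_i}=\epsilon_{h_j}=1.\end{cases}
\]
The triangles on which $\delta$ is constant are exactly those containing an edge of the third kind, and each such edge lies in two of them. It follows that $(1-\kappa)(V_{ij})_0=-\sum_k\chi_k(\delta)\kappa^k$. Thus $F_{ii}=0$. For $i<j$, writing $n=k+j-i$ and using $\sum_k\chi_k(\delta)=0$, we get
\[
F_{ij}=-\sum_{k\geq0}\chi_k(\delta)(1+\kappa+\dots+\kappa^{n-1}),\qquad F_{ji}=\sum_{k\geq0}\chi_k(\delta)(\kappa^{-1}+\dots+\kappa^{-n}).
\]
Therefore $|e|(F_{ij}+F_{ji})=\prod_{k\geq0}(k+j-i)^{\chi_k(\delta)}$, which is the factor of $W_N(\pi)$ indexed by $i<j$.
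\end{proof}

\subsection{The vertex term: reflection principle}
We extend the weight to arbitrary $N$-tuples $\bh=(h_1,\dots,h_N)$ of height functions, not necessarily ordered. For indeterminates $a=(a_1,\dots,a_N)$, set
\[
\Omega(\bh;a)=\prod_{i<j}\Omega_{ij},\qquad\Omega_{ij}=\prod_{k\in\BZ}(a_i-a_j+k)^{\chi_k(h_i-h_j)},\qquad\Delta(a)=\prod_{i<j}(a_i-a_j).
\]
By Lemma \ref{lem:euler} we have $\Omega_{ij}=\Omega_{ji}$. If $\bh$ consists of the layers of $\pi$, then
\[
W_N(\pi)=\Omega(\bh;\rho),\qquad\rho=(-1,-2,\dots,-N).
\]
The weight is a product over cells. Let $x_i=a_i+h_i$. Let $g_{ij}(c)$ be the value of $x_i-x_j$ on the cell $c$ if it is constant there, and $1$ otherwise. Then
\begin{equation}\label{eq:local}
\Omega_{ij}=\prod_c\left(\frac{g_{ij}(c)}{a_i-a_j}\right)^{(-1)^{\dim c}}.
\end{equation}

Fix a vertex $p$, indices $i<j$ and an integer $k$. An \emph{island} of $\bh$ is a component $U$ of the subcomplex of $\Sigma$ spanned by $\{h_i-h_j\neq k\}$ such that $\chi(U)=1$ and $p,\infty\notin U$. The \emph{$(i,j,k)$-reflection} $r_U$ replaces $(h_i,h_j)$ by $(h_j+k,h_i-k)$ on the vertices of $U$.

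The same formula holds trivially at the neighbours of $U$, where $h_i-h_j=k$. So $r_U$ exchanges $\epsilon_{h_i}$ and $\epsilon_{h_j}$ on the edges meeting $U$, and $r_U\bh$ is again a tuple of height functions. The reflections are commuting involutions. They preserve $\sum_lh_l$, the vector $\bh(p)$, the set $\{h_i-h_j=k\}$ and the set of islands.

\begin{lemma}\label{lem:poles}
Let $\mathcal C$ be a finite set of tuples with the same value $\bh(p)=\mu$. If $\mathcal C$ is stable under the $(i,j,k)$-reflections, then
\[
R_{\mathcal C}(a)=\frac{\Delta(a)}{\Delta(a+\mu)}\sum_{\bh\in\mathcal C}\Omega(\bh;a)
\]
has no pole along the hyperplane $a_i-a_j+k=0$.
\end{lemma}

\begin{proof}
Let $\bh\in\mathcal C$ and $\delta=h_i-h_j$. By Lemma \ref{lem:euler}, the order of the term of $\bh$ along the hyperplane is
\[
\chi_k(\delta)+\one[k=0]-\one[\delta(p)=k]=-\sum_U\big(\chi(U)-\one[\infty\in U]-\one[p\in U]\big),
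\]
where $U$ runs over all components of $\{\delta\neq k\}$. A connected proper subcomplex of the sphere has $\chi\leq1$, and the summand is zero if $U=\Sigma$. So the order of the pole is at most the number of islands.

Each cell meets at most one island. By \eqref{eq:local}, the sum of $\Omega$ over the orbit of $\bh$ is therefore
\[
\Omega(\bh;a)\prod_{\text{islands }U}\left(1+\frac{\Omega(r_U\bh;a)}{\Omega(\bh;a)}\right).
\]
Each ratio is regular at the generic point of the hyperplane, because $\{\delta=k\}$ is unchanged. On the hyperplane, $r_U$ exchanges $x_i$ and $x_j$ on every cell meeting $U$. It thus preserves $\Omega_{il}\Omega_{jl}$ for $l\neq i,j$. By Lemma \ref{lem:euler} it multiplies $\Omega_{ij}$ by $(-1)^{\chi(U)}=-1$. Every island contributes a vanishing factor, and the pole cancels.
\end{proof}

We call $\nu\in\BZ^N$ \emph{dominant} if $\nu_1\geq\dots\geq\nu_N$, and put $\dim\nu=\Delta(\rho+\nu)/\Delta(\rho)=s_\nu(1^N)$.

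\begin{theorem}[Reflection principle]\label{thm:reflection}
Let $H:\Lambda\to\BZ$ be finitely supported, let $p\in\Lambda$, and let $\nu$ be dominant. Then
\[
\sum_{\substack{\pi:\ h_1+\dots+h_N=H\\ \nu(p)=\nu}}W_N(\pi)=\dim\nu\sum_{w\in S_N}\sgn(w)\,\#\Big\{\bh:\ \sum_ih_i=H,\ \ h_i(p)=\nu_i-i+w(i)\text{ for all }i\Big\}.
\]
\end{theorem}

\begin{proof}
Let $\mathcal D$ be the finite set of tuples with $\sum h_i=H$ such that $\rho+\bh(p)$ is a permutation of $\rho+\nu$. We evaluate the rational function $T(a)=\sum_{\bh\in\mathcal D}\Omega(\bh;a)$ at $a=\rho$ in two ways.

First split $\mathcal D$ according to the value of $\bh(p)$. Each piece $\mathcal C$ is stable under all reflections, so $R_{\mathcal C}$ is a polynomial by Lemma \ref{lem:poles}. Each of its terms tends to $1$ as $a\to\infty$ along a generic ray. Hence $R_{\mathcal C}=\#\mathcal C$ and
\[
T(\rho)=\sum_{\bh\in\mathcal D}\frac{\Delta(\rho+\bh(p))}{\Delta(\rho)}.
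\]
After relabelling the $h_i$, this is the right-hand side of the theorem.

Next split $\mathcal D$ into classes, two tuples being in the same class if the multisets $\{h_i(p')-i\}_{i=1}^N$ agree at every vertex $p'$. Suppose that in some class the multiset at a vertex $p'$ has a repeated entry. Split this class further according to the value $\mu=\bh(p')$, and let $\mathcal C$ be one piece. We apply Lemma \ref{lem:poles} with $p'$ in place of $p$. The hyperplanes through $\rho$ are those with $k=i-j$. The corresponding reflections exchange $h_i-i$ and $h_j-j$ on an island, so they preserve $\mathcal C$. Thus $R_{\mathcal C}$ is regular at $\rho$. Since $\Delta(\rho+\mu)=0$, the sum of $\Omega(\bh;a)$ over $\mathcal C$ vanishes at $\rho$.

In every other class, the functions $h_i-h_j+j-i$ with $i<j$ have no zeros. They change by at most $1$ along edges and are positive far away, so they are positive everywhere. Such a class consists of a single tuple, and it satisfies $h_1\geq\dots\geq h_N$. Hence $T(\rho)$ is also the left-hand side.
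\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
The polynomial $f(z)=\sum z^{\bh(p)}$, summed over all tuples with $\sum h_i=H$, is symmetric in $z_1,\dots,z_N$. By Weyl's character formula, the alternating sum in Theorem \ref{thm:reflection} is the coefficient of $s_\nu$ in $f$. Summing over $\nu$, we see that the solid partitions with $\sum h_i=H$ have total weight $f(1^N)$, which is the number of tuples. Since $|\pi|=\sum_pH(p)$, the first two claims follow.

Now multiply Theorem \ref{thm:reflection} by $q^{|\pi|}M(q)^{-N}$ and sum over $H$. The $h_i$ become independent, which gives the determinant. The second formula follows from \eqref{eq:beta} and the dual Jacobi-Trudi identity. It is a Schur measure in the sense of \cite{Ok}. As $s_\nu(1^N)$ is a Vandermonde determinant, the points $\nu_i-i$ form a biorthogonal ensemble, and so a determinantal process.
\end{proof}

\subsection{The operator formalism}\label{sec:operator}
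We give the class of $(b_1,b_2,b_3)$ the coordinates $t=b_1-b_2$ and $y=b_3-\min(b_1,b_2)$, and call $t$ the \emph{time}. The boxes of a plane partition at time $t$ form a Young diagram $\mu(t)$, which has $h(t,y)$ boxes of content $y$. Plane partitions correspond to interlacing sequences $\dots\prec\mu(-1)\prec\mu(0)\succ\mu(1)\succ\cdots$.

Let $\BZ'=\BZ+\frac12$, and let $\mathcal F$ be the infinite wedge space \cite{Ok}, in which a partition $\mu$ occupies the sites $\mu_j-j+\frac12$. On $\mathcal F^{\otimes N}$ we have anticommuting creation and annihilation operators $\psi_{i,x},\psi^*_{i,x}$, for $1\leq i\leq N$ and $x\in\BZ'$. An $N$-tuple of partitions $\bmu=(\mu^1,\dots,\mu^N)$ gives a unit vector $|\bmu\rangle$, on which the energy $D$ acts by $\sum_i|\mu^i|$. The operator
\[
\Gamma=\exp\Big(\sum_{n\geq1}\frac1n\sum_{i,x}\psi_{i,x+n}\psi^*_{i,x}\Big)
\]
satisfies $\Gamma|\bmu'\rangle=\sum_{\bmu\succ\bmu'}|\bmu\rangle$, where interlacing is meant componentwise. For $y\in\BZ$, the operators
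\[
E^y_{ij}=\sum_{x>y}\psi_{i,x}\psi^*_{j,x}-\delta_{ij}\max(-y,0)
\]
define a locally finite unitary action of $U(N)$ that commutes with $D$. On $|\bmu\rangle$, the operator $E_{ii}^y$ counts the boxes of content $y$ in $\mu^i$. Let $\Pi^y_\nu$ be the projection onto the isotypic component of highest weight $\nu$.

As $y\to-\infty$ these actions stabilize on each vector, and we call the limit the \emph{total} action. It fixes the vacuum $|\varnothing\rangle$, commutes with $\Gamma$, and acts on the $E_{ij}^y$ by the adjoint representation.

Given operators $O_t$ that commute with $D$, almost all equal to $1$, put
\[
\Big\langle\prod_tO_t\Big\rangle=M(q)^{-N}\langle\varnothing|\cdots\Gamma^*q^DO_1\,\Gamma^*q^DO_0\,\Gamma q^DO_{-1}\,\Gamma\cdots|\varnothing\rangle.
\]
We say that $O_t$ is inserted at time $t$. For $N=1$ this is the correlator of \cite{OR}.

\begin{theorem}\label{thm:operator}
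Let $p_r=(t_r,y_r)$ be vertices, and let $f_r$ be functions of polynomial growth on dominant weights. Then
\[
\BE\prod_rf_r\big(\nu(p_r)\big)=\Big\langle\prod_r\sum_\nu f_r(\nu)\Pi_\nu^{y_r}\Big\rangle,
\]
where the $r$-th operator is inserted at time $t_r$.
\end{theorem}

\begin{proof}
Let $V$ be the space with an orthonormal basis $e_{\bmu}$ indexed by the \emph{nested} tuples $\mu^1\supset\dots\supset\mu^N$. Let $\one_\nu^y$ be the projection onto the span of those $e_{\bmu}$ for which $\mu^i$ has $\nu_i$ boxes of content $y$, for all $i$.

A solid partition is a sequence of nested tuples $\bmu(t)$. Each line of constant time is a union of edges of $\Lambda$. We share the positive factors \eqref{eq:local} of its cells equally between the two adjacent strips. Translation by $e_1$ and the symmetry $b_1\leftrightarrow b_2$ identify all strips, so
\[
W_N(\pi)=\prod_{t\geq0}\omega\big(\bmu(t),\bmu(t+1)\big)\,\omega\big(\bmu(-t),\bmu(-t-1)\big)
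\]
for a positive function $\omega$ on pairs $\bmu\succ\bmu'$. Put $\mathsf Te_{\bmu'}=\sum_{\bmu\succ\bmu'}\omega(\bmu,\bmu')e_{\bmu}$. The expectation in the theorem is then the correlator with $V,\mathsf T,\one_\nu^y$ in place of $\mathcal F^{\otimes N},\Gamma,\Pi^y_\nu$. Each of the two correlators is an inner product of vectors built from the vacuum without using adjoints. It therefore suffices to find an isometric embedding $\iota:V\to\mathcal F^{\otimes N}$, preserving the degree and the vacuum, such that
\begin{equation}\label{eq:iota}
\iota\mathsf T=\Gamma\iota,\qquad\iota\one^y_\nu=\Pi_\nu^y\iota.
\end{equation}

For a finitely supported function $G$ on $\{t\geq0\}$, consider the sequences of $N$-tuples $\bmu(0)\succ\bmu(1)\succ\cdots$ whose $N$ height functions add up to $G$. Set
\[
u_G=\sum_{\text{all sequences}}|\bmu(0)\rangle,\qquad v_G=\sum_{\text{nested sequences}}\ \prod_{t\geq0}\omega\big(\bmu(t),\bmu(t+1)\big)\,e_{\bmu(0)}.
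\]

\emph{The $v_G$ span $V$.} The smallest sequence starting at a nested tuple $\bmu$ is obtained by deleting the first $t$ rows at time $t$. Let $G_{\bmu}$ be its total height function. For $t,y\geq0$, the difference $G_{\bmu}(t,y)-G_{\bmu}(t+1,y+1)$ is the number of $\mu^i$ containing the box in row $t+1$ and column $y+1$. So $G_{\bmu}$ determines $\bmu$. Hence $v_{G_{\bmu}}$ is a positive multiple of $e_{\bmu}$ plus a combination of vectors $e_{\bmu'}$ with $G_{\bmu'}\lneq G_{\bmu}$. The claim follows by induction.

\emph{The inner products agree.} We claim that
\begin{equation}\label{eq:gram}
\langle v_G,\one_\nu^yv_{G'}\rangle=\langle u_G,\Pi^y_\nu u_{G'}\rangle.
\end{equation}
The traces $\sum_iE_{ii}^{y'}$, $y'\in\BZ$, commute with all our actions of $U(N)$, and $u_G$ is a joint eigenvector with eigenvalues $G(0,y')$. So both sides vanish unless $G$ and $G'$ agree at $t=0$. If they agree, glue $G$ and the mirror image of $G'$ to a function $H$ on $\Lambda$, and let $p=(0,y)$. The left side of \eqref{eq:gram} is then the left side of Theorem \ref{thm:reflection}.

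The vector $u_G$ is obtained from the vacuum by alternately applying $\Gamma$ and projecting to a joint eigenspace of the traces. It is thus invariant under the total action. Letting $g\in U(N)$ act through $E^y$, we conclude that $g\mapsto\langle u_G,gu_{G'}\rangle$ is a class function. By Schur's lemma it equals
\[
\sum_\nu\langle u_G,\Pi_\nu^yu_{G'}\rangle\,\frac{s_\nu(g)}{\dim\nu}.
\]
On diagonal matrices it is the polynomial $f(z)$ from the proof of Theorem \ref{thm:exact}. So the right side of \eqref{eq:gram} is the right side of Theorem \ref{thm:reflection}, and the claim is proved.

Summing \eqref{eq:gram} over $\nu$ shows that $\iota(v_G)=u_G$ defines an isometry, and \eqref{eq:gram} says that $\iota^*\Pi^y_\nu\iota=\one_\nu^y$. Thus $\|\Pi^y_\nu\iota e_{\bmu}\|=\|\one^y_\nu e_{\bmu}\|\in\{0,1\}$, which gives the second identity in \eqref{eq:iota}. Finally, $\mathsf Tv_{G'}=\sum v_G$ and $\Gamma u_{G'}=\sum u_G$, where both sums run over the $G$ with $G(t+1,y)=G'(t,y)$ for $t\geq0$. This gives the first identity.
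\end{proof}

\section{Large solid partitions}

\subsection{The propagator}\label{sec:wick}
Put $\alpha_t=q^{(1+|t|)/2}$ and
\begin{equation}\label{eq:J}
\sum_{m\in\BZ}J_t(m)z^m=\prod_{k\geq0}\frac{1-\alpha_tq^k/z}{1-\alpha_tq^kz}.
\end{equation}
This function is analytic near the unit circle and has modulus one on it. So $J_t(m)$ decays exponentially, and the real matrix $(J_t(x+n))_{x,n\in\BZ'}$ is orthogonal.

By \cite[Lemma~1, Thm.~1]{OR}, correlators of fermions obey Wick's formula. The two-point function has generating series $\frac{\sqrt{zw}}{z-w}\Phi(t,z)/\Phi(t',w)$, where $\Phi(t,z)$ is \eqref{eq:J} evaluated at $q^{t/2}z$. Expanding, the contraction of $\psi_{i,x}$ at time $t$ with $\psi^*_{j,x'}$ at time $t'$ is
\begin{equation}\label{eq:prop}
\pm\,\delta_{ij}\,q^{(tx-t'x')/2}\sum_{n\in\BZ',\ \pm n>0}q^{|t-t'||n|/2}J_t(x+n)J_{t'}(x'+n).
\end{equation}
The upper sign applies when $\psi$ stands to the left of $\psi^*$. The factor $q^{(tx-t'x')/2}$ cancels in correlators of the $E^y_{ij}$.

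On $\ell^2(\BZ')$, let $Q$ be the projection onto $n>0$. For $p=(t,y)$, let $K_p$ be the orthogonal projection with entries
\[
K_p(n,n')=\sum_{x>y}J_t(x+n)J_t(x+n').
\]
For $N=1$ the particles at time $t$ are determinantal, and $h(p)+\max(-y,0)$ is the number of them beyond $y$. By \eqref{eq:prop}, its generating function is $\det(1+(z-1)QK_pQ)$. As $\BP(h(p)=0)>0$, this proves \eqref{eq:beta}, the $\beta_k$ being the eigenvalues of $QK_pQ$ other than $1$. The matrix $(J_t(x+n))_{x>y,\,n>0}$ has summable entries, so $\sum_k\sqrt{\beta_k}<\infty$. The non-zero singular values of $QK_p(1-Q)$ are the non-zero numbers $\sqrt{\beta_k(1-\beta_k)}$.

For $A\in\gl_N$, let $\widetilde E^p(A)=\sum_{i,j}A_{ij}E^y_{ij}-\bar h(p)\tr A$, inserted at time $t$.

\begin{lemma}\label{lem:wick}
For $p=(t,y)$ and $p'=(t',y')$ we have
\begin{equation}\label{eq:cov}
\Cov\big(h(p),h(p')\big)=\sum_{n>0>n'}q^{|t-t'|(n-n')/2}K_p(n,n')K_{p'}(n,n').
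\end{equation}
The correlator $\langle\widetilde E^{p_1}(A_1)\cdots\widetilde E^{p_s}(A_s)\rangle$ is a sum, over the permutations of $\{1,\dots,s\}$ without fixed points, of products over cycles. A transposition $(r\,r')$ contributes $\tr(A_rA_{r'})\Cov(h(p_r),h(p_{r'}))$. Every cycle contributes at most $C\max_r\Var h(p_r)$ in absolute value, where $C$ depends only on the $A_r$.
\end{lemma}

\begin{proof}
Apply Wick's formula and \eqref{eq:prop}. The centring removes the self-contractions. A cycle contributes, up to sign, the trace of a product of the $A_r$ times
\[
\tr\big(K_{p_{r_1}}D_1K_{p_{r_2}}D_2\cdots K_{p_{r_k}}D_k\big).
\]
Here each $D_l$ is diagonal, with entries $q^{|t-t'||n|/2}\leq1$. It is supported on $n>0$ or on $n<0$ according to the order of the two insertions it joins. Both orders occur in every cycle. So one of the $K_p$ appears as $QK_p(1-Q)$, and another as $(1-Q)K_pQ$. For a transposition this gives \eqref{eq:cov} and the stated contribution. In particular $\|QK_p(1-Q)\|^2_{\mathrm{HS}}=\Var h(p)$. All other factors have operator norm at most $1$, which gives the bound.
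\end{proof}

\subsection{Bulk estimates}
The analytic input concerns only a single random plane partition.

\begin{prop}\label{prop:bulk}
Let $p,p'$ be bulk points, and let $\beta_k=\beta_k(p)$.
\begin{enumerate}
\item The measures $\ell^{-1}\sum_k\beta_k(1-\beta_k)\delta_{\beta_k}$ converge weakly to Lebesgue measure on $[0,1]$.
\item $\sum_k\sqrt{\beta_k(1-\beta_k)}=O(\log L)$.
\item With $d=1+|p-p'|$, we have $\Cov(h(p),h(p'))=\frac1{2\pi^2}\log(L/d)+o(\log L)$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $p=(t,y)$, $J=J_t$ and $K=K_p$. Let $\alpha=\lim\alpha_t\in(0,1]$ and $\eta=\lim y/L$. The bulk condition says that $|1-\alpha e^{i\theta}|=e^{-\eta/2}$ for some $\theta\in(0,\pi)$. Below, $c$ and $C$ are positive constants independent of $L$.

\emph{Step 1: a formula for $K$.} We argue as for the discrete Bessel kernel \cite{BOO}. Replacing $z$ by $qz$ in \eqref{eq:J} gives
\[
q^mJ(m)=(1+\alpha_t^2/q)J(m)-\alpha_tJ(m-1)-(\alpha_t/q)J(m+1).
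\]
With $d_k=J(m+k)J(m'+k+1)-J(m+k+1)J(m'+k)$, this implies
\[
(q^m-q^{m'})J(m+k)J(m'+k)=\alpha_t(q^{-k-1}d_k-q^{-k}d_{k-1}).
\]
The first two poles of \eqref{eq:J} show that $J(m)=\mathrm{const}\cdot\alpha_t^m+O(\alpha_t^mq^m)$ as $m\to\infty$, so $q^{-k}d_k\to0$. Sum over $k\geq1$ and put $j(n)=J(y+n-\frac12)$. For $n\neq n'$ we obtain
\begin{equation}\label{eq:CD}
K(n,n')=\alpha_tq^{-y-1/2}\,\frac{j(n+1)j(n')-j(n)j(n'+1)}{q^n-q^{n'}}.
\end{equation}

\emph{Step 2: stationary phase.} Write \eqref{eq:J} at $z=e^{i\vartheta}$ as $e^{i\Psi(\vartheta)}$, so that $J(m)=\frac1\pi\int_0^\pi\cos(\Psi(\vartheta)-m\vartheta)\,d\vartheta$. The derivative
\[
\Psi'(\vartheta)=\sum_{k\geq0}2\operatorname{Re}\frac{\alpha_tq^ke^{i\vartheta}}{1-\alpha_tq^ke^{i\vartheta}}
\]
is strictly decreasing on $[0,\pi]$, since each summand is. Moreover $\Psi'/L\to-2\log|1-\alpha e^{i\vartheta}|$ with all derivatives, locally uniformly on $(0,\pi]$. For small $c$ and $|m-y|\leq2cL$ there is thus a unique $\theta_m$, close to $\theta$, with $\Psi'(\theta_m)=m$. The complement of a fixed neighbourhood of $\theta$ contributes $O(1/L)$ to the integral, by van der Corput's lemma. Stationary phase gives, uniformly in these $m$,
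\begin{equation}\label{eq:stat}
J(m)=\Big(\frac2{\pi|\Psi''(\theta_m)|}\Big)^{1/2}\big(\cos\phi(m)+o(1)\big),\qquad\phi(m)=m\theta_m-\Psi(\theta_m)+\frac\pi4.
\end{equation}
The derivative of $\phi$ is the monotone function $\theta_m$. For $m-y=o(L)$ we have $\theta_m\to\theta$ and $|\Psi''(\theta_m)|/L\to2\alpha e^\eta\sin\theta$. Put $\phi_n=\phi(y+n-\frac12)$ for $|n|\leq cL$, and $\phi_n=0$ otherwise. By \eqref{eq:CD}, for distinct $n,n'=o(L)$,
\begin{equation}\label{eq:sine}
K(n,n')=\frac{\sin(\phi_n-\phi_{n'})+o(1)}{\pi(n-n')}.
\end{equation}
For the diagonal, Parseval's identity gives $\sum_mJ(m)^2e^{ism/L}=\frac1{2\pi}\int e^{i\Psi(\vartheta+s/L)-i\Psi(\vartheta)}d\vartheta$. So under the weights $J(m)^2$, the variable $m/L$ converges in law to $-2\log|1-\alpha e^{i\vartheta}|$ with $\vartheta$ uniform. Hence $K(n,n)\to\theta/\pi$ for $n=o(L)$.

\emph{Step 3: upper bounds.} Let $\hat\jmath(n)=j(n)^2+j(n+1)^2$. Then $\sum_n\hat\jmath(n)=2$, and $\hat\jmath(n)\leq C/L$ for $|n|\leq cL$. For $n,r>0$, formula \eqref{eq:CD} gives
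\begin{equation}\label{eq:bound}
K(n,-r)^2\leq\begin{cases}C(n+r)^{-2}&\text{if }n,r\leq cL,\\C\,\hat\jmath(n)\,\hat\jmath(-r)&\text{otherwise}.\end{cases}
\end{equation}
The vectors $\bb_r=(K(n,-r))_{n>0}$ therefore satisfy
\begin{equation}\label{eq:br}
\|\bb_r\|^2\leq C/r\quad\text{for }r\leq cL,\qquad\sum_{r>cL}\|\bb_r\|^2\leq C.
\end{equation}
For $n>0>n'$ we have $(q^{n'}-q^n)^{-1}=\int_0^\infty e^{-s|1-q^n|}e^{-s|1-q^{n'}|}ds$. So \eqref{eq:CD} writes $QK(1-Q)$ as an integral of operators of rank at most two, and its trace norm is at most
\[
C\int_0^\infty\sum_n\hat\jmath(n)e^{-2s|1-q^n|}ds=\frac C2\sum_n\frac{\hat\jmath(n)}{|1-q^n|}=O(\log L).
\]
This proves (2).

\emph{Step 4: the limit at one scale.} Let $r\to\infty$ with $r/L\to0$. For $g\in L^2(\BR)$ put $g_r(n)=\sqrt r\int_{(n-1/2)/r}^{(n+1/2)/r}g$. Then $\|g_r\|\leq\|g\|$ and $\langle f_r,g_r\rangle\to\langle f,g\rangle$. Let $U=\operatorname{diag}(e^{i\phi_n})$, and let $\mathsf P$ be the Riesz projection
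\[
\mathsf Pg(u)=\frac12g(u)+\frac1{2\pi i}\,\mathrm{p.v.}\!\int\frac{g(u')}{u-u'}\,du'.
\]
We claim that
\begin{equation}\label{eq:weak}
\langle Uf_r,U^{-1}g_r\rangle\to0,\qquad\langle Uf_r,KUg_r\rangle\to\langle f,\mathsf Pg\rangle.
\end{equation}
By density we may take $f,g\in C_c^\infty$, so that only indices $|n|\leq Mr$ matter, for a constant $M$. There the increments of $2\phi_n$ are monotone and tend to $2\theta\in(0,2\pi)$. By the Kusmin-Landau inequality the partial sums of $e^{2i\phi_n}$ are bounded. Summation by parts gives the first limit.

Let $\mathsf H$ be the matrix with entries $1/(n-n')$ off the diagonal and $0$ on it. It is bounded, by Hilbert's inequality. In our range,
\[
(q^n-q^{n'})^{-1}=-Lq^{-(n+n')/2}\big((n-n')^{-1}+O(r/L^2)\big).
\]
When we insert this and \eqref{eq:stat} in \eqref{eq:CD}, the errors of \eqref{eq:stat} enter only through diagonal matrices multiplying $\mathsf H$. Hence, on $|n|\leq Mr$ and up to $o(1)$ in operator norm,
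\[
U^{-1}KU=\frac\theta\pi+\frac1{2\pi i}\big(\mathsf H-U^{-2}\mathsf HU^2\big).
\]
The term $\mathsf H$ produces the principal value integral. For the last term we have, uniformly in $|n|\leq Mr$,
\[
(U^{-2}\mathsf HU^2g_r)(n)=\sum_{k\neq0}\frac{e^{2i(\phi_{n-k}-\phi_n)}}kg_r(n-k)=-i(\pi-2\theta)g_r(n)+o(r^{-1/2}).
\]
Indeed, the terms with $|k|>R$ contribute $O(r^{-1/2}/R)$ by summation by parts, and $\sum_{k\neq0}e^{-2ik\theta}/k=-i(\pi-2\theta)$. Since $\frac\theta\pi+\frac{\pi-2\theta}{2\pi}=\frac12$, this proves \eqref{eq:weak}.

Both $K$ and $\mathsf P$ are orthogonal projections. Expanding the square and using \eqref{eq:weak}, we therefore get $\|KUg_r-U(\mathsf Pg)_r\|\to0$. Let $B=QKQ$, and let $\mathsf B$ be the compression of $\mathsf P$ to $L^2(0,\infty)$. For $g\in L^2(0,\infty)$ and each $k\geq0$ it follows that
\begin{equation}\label{eq:strong}
\|B^kUg_r-U(\mathsf B^kg)_r\|\to0.
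\end{equation}
As $B$ is real, the complex conjugate statement also holds.

\emph{Step 5: moments.} Take $g(u)=(1+u)^{-1}$ on $(0,\infty)$. By \eqref{eq:sine}, and by \eqref{eq:bound} for the tail $n>Mr$,
\begin{equation}\label{eq:bapprox}
\sqrt r\,\bb_r=\frac1{2\pi i}\big(e^{-i\phi_{-r}}Ug_r-e^{i\phi_{-r}}U^{-1}g_r\big)+o(1)\quad\text{in norm}.
\end{equation}
Together with \eqref{eq:weak} and \eqref{eq:strong}, this gives $r\langle\bb_r,B^k\bb_r\rangle\to\langle g,\mathsf B^kg\rangle/2\pi^2$. The Mellin transform diagonalizes $\mathsf B$, which multiplies $u^{-1/2+i\zeta}$ by $\frac12(1-\tanh\pi\zeta)$. The transform of $g$ is $\pi/\cosh\pi\zeta$. Hence
\[
\langle g,\mathsf B^kg\rangle=\frac\pi2\int_\BR\Big(\frac{1-\tanh\pi\zeta}2\Big)^k\frac{d\zeta}{\cosh^2\pi\zeta}=\frac1{k+1}.
\]
The limit holds along every sequence with $r\to\infty$ and $r/L\to0$. Using \eqref{eq:br} for the other values of $r$, we conclude that
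\[
\tr B^k(B-B^2)=\sum_{r>0}\langle\bb_r,B^k\bb_r\rangle=\frac\ell{k+1}+o(\ell).
\]
This proves (1).

\emph{Step 6: covariances.} We may pass to subsequences. The law of $h$ and the bulk condition are invariant under permutations of the three axes, so we may assume that $1+|t-t'|\geq cd$. By \eqref{eq:cov},
\[
\Cov\big(h(p),h(p')\big)=\sum_{r>0}\langle\bb_r,D_r\bb'_r\rangle,\qquad D_r=\operatorname{diag}\big(q^{|t-t'|(n+r)/2}\big),
\]
where $\bb_r'$ is the vector attached to $p'$. By \eqref{eq:br} and the decay of $D_r$, the terms with $r>cL/d$ add up to $O(1)$. This settles the case of bounded $L/d$.

Now let $d=o(L)$. Near $\theta$, the functions $\Psi'$ for $p$ and $p'$ differ by $O(d)$, since they differ by at most $|t-t'|$ bounded summands. Their stationary points, at equal values of $n$, thus differ by $O(d/L)$. So for $n\leq Mr$ the two phases $\phi_n-\phi_{-r}$ differ by $O(rd/L)$. If $r\to\infty$ and $rd/L\to0$, then \eqref{eq:bapprox} gives $\sqrt r\,\|D_r\bb'_r-\bb_r\|\to0$. Hence $r\langle\bb_r,D_r\bb'_r\rangle\to1/2\pi^2$. Summing over $r\leq cL/d$ proves (3).
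\end{proof}

\subsection{Fluctuations}
\begin{proof}[Proof of Theorem \ref{thm:gue}]
Consider a correlator of the operators $\ell^{-1/2}\widetilde E^{p_r}(A)$, with repetitions allowed. By Lemma \ref{lem:wick} and Proposition \ref{prop:bulk}(3), a cycle of length $k\geq3$ contributes $O(\ell^{1-k/2})$, while a transposition contributes $C_{rs}\tr(AB)+o(1)$. The correlator thus converges to the corresponding moment of the Gaussian variables $\tr(AM_r)$.

Let $f$ be a homogeneous symmetric polynomial of degree $k$ in $N$ variables. By the Harish-Chandra isomorphism, there is a central element of $U(\gl_N)$ of degree $k$ that acts in highest weight $\nu$ by $f(\nu+\rho)$. Its leading symbol is the invariant polynomial $f(\operatorname{spec}M)$. The map $\widetilde E^p$ is a representation of $\gl_N$, and it sends this element to $\sum_\nu f(\nu+\rho-\bar h(p))\Pi_\nu^y$. Terms of lower degree disappear after normalization. So Theorem \ref{thm:operator} gives
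\[
\BE\prod_rf_r\Big(\frac{\nu(p_r)+\rho-\bar h(p_r)}{\sqrt\ell}\Big)\longrightarrow\BE\prod_rf_r(\operatorname{spec}M_r)
\]
for all symmetric polynomials $f_r$. If the entries of each vector are listed in an independent uniformly random order, this is the convergence of all mixed moments. The limit has Gaussian tails, so convergence in law follows. The shift by $\rho/\sqrt\ell$ is negligible.
\end{proof}

\subsection{The limit shape}
\begin{proof}[Proof of Theorem \ref{thm:shape}]
Write $\nu=\nu(p)$ and $\bar h=\sum_k\beta_k$. Expand $s_{\nu'}$ in Theorem \ref{thm:exact} as a sum over semistandard tableaux. This gives a random tableau of shape $\nu'$. By the dual Cauchy identity, its number of entries equal to $k$ is binomial with parameters $(N,\beta_k)$. The entries $1,\dots,k$ lie in the first $k$ rows. So the sequence $\BE\nu'_k-N\beta_k$ has non-negative partial sums and total sum zero. Summation by parts gives
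\begin{equation}\label{eq:major}
\sum_k\beta_k\BE\nu_k'\geq N\sum_k\beta_k^2,\qquad\sum_k(2k-1)\BE\nu'_k\leq N\sum_k(2k-1)\beta_k.
\end{equation}
All sums converge because $\sum_k\sqrt{\beta_k}<\infty$.

The Casimir element $\sum_{i,j}E^y_{ij}E^y_{ji}$ acts in highest weight $\nu$ by $N|\nu|-\sum_k\nu'_k(\nu'_k-2k+1)$. By Theorem \ref{thm:operator} and Lemma \ref{lem:wick}, the expectation of this quantity is $N\bar h^2+N^2\sum_k\beta_k(1-\beta_k)$. Since $\BE|\nu|=N\bar h$, we get
\[
\BE\sum_k(\nu_k')^2=N^2\sum_k\beta_k^2-N\bar h^2+\sum_k(2k-1)\BE\nu'_k.
\]
Combining this with \eqref{eq:major},
\[
\BE\sum_k(\nu'_k-N\beta_k)^2\leq N\Big(\sum_k(2k-1)\beta_k-\bar h^2\Big)=N\sum_{k,l}\big(\min(\beta_k,\beta_l)-\beta_k\beta_l\big).
\]
The last summand is at most $\sqrt{\beta_k(1-\beta_k)\beta_l(1-\beta_l)}$, which proves \eqref{eq:L2}.

Now let $p$ be a bulk point and $N/(\log L)^2\to\infty$. By \eqref{eq:L2} and Proposition \ref{prop:bulk}(2), $\sup_k|\nu_k'/N-\beta_k|\to0$ in probability. For $0<u<1$, the function $(\one[\beta>u]-\beta)/(\beta(1-\beta))$ is bounded and has a single discontinuity. Proposition \ref{prop:bulk}(1) therefore gives
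\[
\frac{\#\{k:\beta_k>u\}-\bar h}\ell\longrightarrow\int_u^1\frac{d\beta}\beta-\int_0^u\frac{d\beta}{1-\beta}=\log\frac{1-u}u.
\]
Since $\beta_k$ is monotone, $\beta_k-(1+e^{(k-\bar h)/\ell})^{-1}\to0$ uniformly in $k$.
\end{proof}

\section{Refinements}

\subsection{$K$-theoretic and elliptic weights}
In the $K$-theoretic and elliptic versions of \eqref{eq:w}, each linear factor $x$ is replaced by $f(x)$, where $f$ is $2\sinh(x/2)$ or an odd theta function \cite[Sec.~3]{Mon}. In both cases $f$ is odd and has a simple zero at the origin. In the proof of Proposition \ref{prop:pos}, the first property shows that $X-X_0$ contributes the same sign as before. The second shows that $X_0$, which has rank zero, contributes the same rational number as $\lambda_4\to0$. So all three weights specialize to $W_N(\pi)$, and our theorems describe the Calabi-Yau 3-fold limit of each of them.

\subsection{Generic parameters}
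We finish by showing that positivity requires a specialization.

\begin{prop}\label{prop:generic}
Let $\lambda_1,\lambda_2,\lambda_3\in\BC$ be linearly independent over $\BQ$, and let $m,q\in\BC^*$. Then the numbers $\mathsf w(\pi)q^{|\pi|}$ are not all real and non-negative.
\end{prop}

\begin{proof}
The boxes $b$ with $b\cdot\lambda=m$ lie in a single non-zero class modulo $(1,1,1,1)$, so some coordinate is positive on all of them. The weights are invariant under permutations of the axes \cite[Sec.~2.3]{Mon}, so we may assume that this coordinate is $b_4$. Then $\mathsf w(\pi)\neq0$ for all $\pi$ of height one. We may also assume that $\lambda_1/\lambda_2$ is not a negative real number.

For $r,s\geq1$, let $\pi_{r,s}$ be the hook with $r$ boxes on the first axis and $s$ boxes on the second. From \eqref{eq:w},
\[
\frac{\mathsf w(\pi_{r+1,s+1})\,\mathsf w(\pi_{r,s})}{\mathsf w(\pi_{r+1,s})\,\mathsf w(\pi_{r,s+1})}=\mathsf S(r\lambda_1-s\lambda_2),\qquad\mathsf S(z)=\frac{z^2\prod_{i<j\leq3}\big(z^2-(\lambda_i+\lambda_j)^2\big)}{\prod_{i=1}^4(z^2-\lambda_i^2)}.
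\]
If all the numbers $\mathsf w(\pi)q^{|\pi|}$ were non-negative, these values of $\mathsf S$ would be positive. If $\lambda_1/\lambda_2\notin\BR$, the points $r\lambda_1-s\lambda_2$ are Zariski dense in $\BR^2=\BC$. Then $\mathsf S$ would be real everywhere, hence constant, which it is not. If $\lambda_1/\lambda_2>0$, these points are dense in the line $\BR\lambda_1$. But $\mathsf S$ has a simple pole at $\lambda_1$, so it cannot be positive on both sides of it.
\end{proof}

\end{document}
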